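\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\overline{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Asymptotics and zeros of Jacobi polynomials with arbitrary varying
complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of Jacobi polynomials with non-classical parameters are in general
complex, and their limit behavior has been studied for several separate
ranges of the parameters. We consider all sequences
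$P_n^{(\alpha_n,\beta_n)}$ with complex $\alpha_n$, $\beta_n$ such that
$$
\lim_{n\to\infty}\frac{\alpha_n}{n}=A,\qquad
\lim_{n\to\infty}\frac{\beta_n}{n}=B,
$$
with no restriction on $(A,B)\in\C^2$. We give a necessary and sufficient
condition for the convergence of the zero counting measures and find the
limit. If none of $A$, $B$, $-2-A-B$ lies in $[-1,0)$, the limit always exists
and is carried by one arc. Otherwise it depends on how fast the parameters
approach the negative integers. We also obtain strong asymptotics on the whole
Riemann sphere, except near at most two points, which occur only for
transitional values of $(A,B)$.

The proofs do not use orthogonality. We classify the probability measures
whose Cauchy transform solves the limiting Riccati equation, and single out
the right one by means of the values of the polynomials at $1$, $-1$ and
$\infty$.
\end{abstract}

\section{Introduction}

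For $\alpha,\beta\in\C$ the Jacobi polynomials are defined by
\begin{equation}\label{expl}
P_n^{(\alpha,\beta)}(z)=2^{-n}\sum_{k=0}^n\binom{n+\alpha}{n-k}
\binom{n+\beta}{k}(z-1)^k(z+1)^{n-k}.
\end{equation}
Their zeros lie in $(-1,1)$ when $\alpha,\beta>-1$, but not in general. With
$\gamma=-2n-1-\alpha-\beta$ we have (see \cite[Ch.~IV]{Sz})
\begin{equation}\label{sym}
P_n^{(\alpha,\beta)}(z)=(-1)^nP_n^{(\beta,\alpha)}(-z)
=\Big(\frac{1-z}{2}\Big)^nP_n^{(\gamma,\beta)}\Big(\frac{z+3}{z-1}\Big),
\end{equation}
so that $\alpha,\beta,\gamma$ play the same role at the points $1,-1,\infty$.
In particular, the values of $P_n^{(\alpha,\beta)}$ at $1$ and $-1$ and its
coefficient of $z^n$ are
\begin{equation}\label{values}
\binom{n+\alpha}{n},\qquad(-1)^n\binom{n+\beta}{n},\qquad
(-2)^{-n}\binom{n+\gamma}{n}.
\end{equation}
We count a drop of the degree as zeros at $\infty$. If $\alpha$, $\beta$ or
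$\gamma$ equals $-k$ with $k\in\{1,\dots,n\}$, then by \eqref{expl} and
\eqref{sym} the corresponding point is a zero of multiplicity at least $k$.

We are concerned with sequences $P_n=P_n^{(\alpha_n,\beta_n)}\not\equiv0$ such
that
\begin{equation}\label{AB}
\lim_{n\to\infty}\frac{\alpha_n}{n}=A,\qquad
\lim_{n\to\infty}\frac{\beta_n}{n}=B,
\end{equation}
and with the normalized zero counting measures $\nu_n$ of $P_n$, which are
probability measures on $\CC$.

For real $A,B$, the lines on which one of $A$, $B$, $-2-A-B$ equals $0$ or $-1$
cut the plane into regions. Up to \eqref{sym} these form five cases, labelled
C.1--C.5 in \cite{MMO,MO}. Case C.1 ($A,B>0$) is classical \cite{GS,MSV}. The
zero distribution in case C.2 ($A<-1<A+B$) was found in \cite{MMO}. Strong
asymptotics for real parameters were obtained by the Riemann--Hilbert method:
by Kuijlaars and Mart\'{\i}nez-Finkelshtein \cite{KM} in case C.5 ($A,B>-1$,
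$A+B<-1$), and by Mart\'{\i}nez-Finkelshtein and Orive \cite{MO} in cases C.2
and C.3 ($-1<A<0<B$); see also \cite{WZ}. In C.3 and C.5 a part of the zeros
moves to other curves when the parameters are exponentially close to integers,
as had been observed for Laguerre polynomials in \cite{KMcL}. We know of no
treatment of case C.4 ($A,B<0$, $A+B>-1$). On the transition lines, which are
left aside in \cite{KM,MO}, particular families have been studied
\cite{AB,DD,DG,LMM}.

Less is known for non-real limits. Mart\'{\i}nez-Finkelshtein,
Mart\'{\i}nez-Gonz\'alez and Thabet \cite{MMT} treated $\alpha_n=nA$,
$\beta_n=nB$ with $A\notin\R$ and $B>0$. Shapiro and Solynin \cite{SS} proved
that if $\nu_n$ converges to a compactly supported measure and $A+B+1\ne0$,
then the Cauchy transform of the limit solves a quadratic equation and its
support consists of trajectories of a quadratic differential. The existence of
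a trajectory joining the two zeros of this differential for non-real $A,B$ is
shown in \cite{CT,Th}. These results do not decide for which sequences $\nu_n$
converges, or which solution of the quadratic equation is the limit.

Our purpose is to answer both questions for every $(A,B)\in\C^2$ and every
sequence satisfying \eqref{AB} (Theorem~\ref{thm:weak}), and to extend the
strong asymptotics of \cite{MO} to the same generality
(Theorems~\ref{thm:out}--\ref{thm:airy}). Case C.4, the transition lines and
integer parameters are included. The one thing we do not provide is a local
formula at a degenerate branch point; see Remark~\ref{rem:gap}.

Several of our tools are well known. Passing to the limit in a Riccati equation
is the method of \cite{BR,SS}, Teichm\"uller's lemma is used in this context in
\cite{CT,MMT}, and the local estimates are of the Liouville--Green type
\cite{Ol}. The new ingredients are the classification of all positive solutions
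of the quadratic equation, and the identification of the limit from the three
numbers \eqref{values}. They replace the choice of a contour of orthogonality,
and with it the separation into cases.

Section 2 contains the definitions and the statements. The two lemmas which
classify the measures are proved in Section 3. Section 4 is devoted to the local
analysis of the differential equation, and the theorems are proved in Section 5.

\section{Main results}

\subsection{Basic definitions}

We write
\begin{gather*}
(p_1,p_2,p_3)=(1,-1,\infty),\qquad(A_1,A_2,A_3)=(A,B,-2-A-B),\\
(\alpha_{1,n},\alpha_{2,n},\alpha_{3,n})
=(\alpha_n,\beta_n,-2n-1-\alpha_n-\beta_n),
\end{gather*}
and introduce the sets of indices
$$
K=\{j:A_j\neq0\},\qquad J=\{j:A_j\in[-1,0)\}.
$$
Let
\begin{equation}\label{q}
\Delta(z)=2A_1^2(z+1)-2A_2^2(z-1)+A_3^2(z^2-1),\qquad
q=\frac{\Delta(z)}{4(z^2-1)^2}\,dz^2 .
\end{equation}
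Denote by $Z=\{\zeta_1,\zeta_2\}\subset\CC$ the set of zeros of $\Delta$, again
counting a drop of the degree as zeros at $\infty$. The discriminant of
$\Delta$ is $64(A+1)(B+1)(A+B+1)$. Thus $\zeta_1=\zeta_2$ if and only if some
$A_j=-1$, while $p_j\in Z$ if and only if $A_j=0$. For $j\in K$, the
differential $\sqrt q$ has a simple pole at $p_j$ with residue $\pm A_j/2$.

Put $X=Z\cup\{1,-1,\infty\}$. A \emph{trajectory} is a maximal curve in
$\CC\setminus X$ on which $\Re\int\sqrt q$ is constant. We recall from
\cite[Ch.~III]{St} that if $A_j\in\R\setminus\{0\}$, then $p_j$ and the closed
trajectories separating it from the rest of $X$ fill a simply connected
\emph{circle domain} $D_j$. Its boundary consists of finitely many trajectories
with endpoints in $Z$, and there is a conformal map $s_j$ of $D_j$ onto the unit
disk such that
$$
s_j(p_j)=0,\qquad q=\frac{A_j^2}{4}\,\frac{ds_j^2}{s_j^2}.
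$$
Different circle domains are disjoint. Let $g_j=-\log|s_j|$ in $D_j$ and $g_j=0$
elsewhere. For $0\le r<\infty$ let $\Gamma_{j,r}$ be the boundary of the domain
$\{|A_j|g_j>r\}$, and let $\sigma_{j,r}$ be the harmonic measure of this domain
at $p_j$. Thus $|A_j|\sigma_{j,r}$ is the measure $\frac1\pi|\sqrt q|$ on
$\Gamma_{j,r}$, where an arc having the domain on both sides is counted twice.
We also set $\Gamma_{j,\infty}=\{p_j\}$ and $\sigma_{j,\infty}=\delta_{p_j}$.

Let $\M=\M(A,B)$ be the set of probability measures $\mu$ on $\CC$ whose Cauchy
transform $\widehat\mu(z)=\int_\C(z-t)^{-1}d\mu(t)$ satisfies
\begin{equation}\label{quad}
(z^2-1)\,\widehat\mu^{\,2}+\big((A+B)z+A-B\big)\,\widehat\mu=A+B+1
\quad\text{a.e.\ in }\C.
\end{equation}

\begin{lemma}\label{lem:mu0}
For every $(A,B)\in\C^2$, exactly one measure $\mu_0\in\M$ gives no mass to the
circle domains. Its support $\Sigma$ is connected and consists of $Z$ and
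finitely many trajectories with endpoints in $Z$, on which
$d\mu_0=\frac1\pi|\sqrt q|$. Moreover:
\begin{itemize}
\item[\rm(a)] Let no $A_j$ equal $-1$. If $|J|\le2$, then $\Sigma$ consists of
one arc joining $\zeta_1$ and $\zeta_2$ and of the loops $\partial D_j$,
$j\in J$, attached to distinct ends of the arc. If $|J|=3$, then $\Sigma$
consists of three arcs joining $\zeta_1$ and $\zeta_2$, which bound
$D_1,D_2,D_3$.
\item[\rm(b)] If $A_j=-1$, then $\Sigma=\partial D_j$ and $\mu_0=\sigma_{j,0}$.
\end{itemize}
\end{lemma}

Cases C.1 and C.2 have $J=\emptyset$, and cases C.3, C.4, C.5 have $|J|=1,2,3$,
respectively. We say that a vector $r=(r_j)_{j\in J}\in[0,\infty]^J$ is
\emph{admissible} if
$$
\min(r_j,r_k)=0\quad\text{whenever }j\ne k\text{ and }A_j+A_k<-1 .
$$
The \emph{faces} of a measure are the components of the complement of its
support in $\CC$.

\begin{lemma}\label{lem:all}
The formula
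\begin{equation}\label{mur}
\mu_r=\mu_0+\sum_{j\in J}|A_j|\,(\sigma_{j,r_j}-\sigma_{j,0})
\end{equation}
defines a bijection between the admissible vectors and $\M$. Every face of
$\mu_r$ contains a point $p_j$ with $j\in K$.
\end{lemma}

In words, $\mu_r$ is obtained from $\mu_0$ by moving the mass $|A_j|$ from
$\partial D_j$ to $\Gamma_{j,r_j}$. If $J=\emptyset$, then $\M=\{\mu_0\}$.

Finally, we measure the proximity of the parameters to the integers by
\begin{equation}\label{rho}
\begin{gathered}
d_{j,n}=\min\big\{1,\dist(\alpha_{j,n},\{-1,\dots,-n\})\big\},\qquad
d_n=\max_{k\in K}d_{k,n},\\
\rho_{j,n}=\frac1n\log\frac{d_n}{d_{j,n}}\in[0,\infty],\qquad j\in K.
\end{gathered}
\end{equation}
For large $n$ we have $d_n>0$, since otherwise $P_n$ would have
$\sum_{j\in K}|\alpha_{j,n}|>n$ zeros. In fact $d_n=1$ for large $n$ unless all
$A_j$ lie in $[-1,0]$.

\subsection{Strong asymptotics}\label{ss:strong}

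In this subsection we assume that the limits
\begin{equation}\label{H}
\rho_j=\lim_{n\to\infty}\rho_{j,n}\in[0,\infty],\qquad j\in J,
\end{equation}
exist. The condition is void if $J=\emptyset$. In general it can be achieved by
passing to a subsequence, and all our results hold along subsequences. By
Theorem~\ref{thm:weak} below, $\rho=(\rho_j)_{j\in J}$ is admissible. We put
$\mu=\mu_\rho$ and $S=\supp\mu$.

Let $N=n+\frac12$, $a_n=\alpha_n/N$, $b_n=\beta_n/N$, and let $\Delta_n$, $q_n$
be given by \eqref{q} with $(a_n,b_n)$ in place of $(A,B)$. In a face $\Omega$ of
$\mu$, the function
$$
R(z)=2(z^2-1)\,\widehat\mu(z)+A(z+1)+B(z-1)
$$
is a branch of $\sqrt\Delta$. It is determined by $R(1)=2A$, by $R(-1)=-2B$, or
by $R(z)/z\to A+B+2$ at $\infty$, according to which point $p_j$, $j\in K$, lies
in $\Omega$. On compact subsets of $\Omega\setminus Z$ let $R_n$ be the branch of
$\sqrt{\Delta_n}$ with $R_n/R\to1$, and set
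\begin{equation}\label{F}
\begin{gathered}
h_n(z)=\frac{R_n(z)-a_n(z+1)-b_n(z-1)}{2(z^2-1)},\\
F_n(z)=\frac{C_n}{R_n(z)^{1/2}}\,\exp\Big(N\int^zh_n(t)\,dt\Big).
\end{gathered}
\end{equation}
To fix $C_n$, choose $p_j\in\Omega$ with $j\in K$, and require that $F_n(1)$,
$F_n(-1)$ or $\lim_{z\to\infty}z^{-n}F_n(z)$, respectively, equal the
corresponding number in \eqref{values}. Near any other point we continue $F_n$
along a fixed path in $\Omega\setminus Z$. The next theorem shows that these
choices are immaterial.

\begin{theorem}\label{thm:out}
Let $(A,B)\in\C^2$, and assume \eqref{AB} and \eqref{H}. In every face $\Omega$
of $\mu$,
$$
P_n(z)=F_n(z)\Big(1+O\Big(\frac1n\Big)\Big)
$$
locally uniformly in $\Omega\setminus Z$.
\end{theorem}

On the support two terms are needed.

\begin{theorem}\label{thm:on}
Under the same assumptions, let $z_0\in S\setminus Z$. Then
\begin{equation}\label{two}
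P_n(z)=F_n^+(z)\Big(1+O\Big(\frac1n\Big)\Big)
+F_n^-(z)\Big(1+O\Big(\frac1n\Big)\Big)
\end{equation}
uniformly in a neighborhood of $z_0$, with $F_n^\pm$ defined as follows.
\begin{itemize}
\item[\rm(a)] If $z_0$ lies on a trajectory, $F_n^\pm$ are the analytic
continuations of the functions \eqref{F} from its two sides.
\item[\rm(b)] If $z_0=p_j$ is an atom of $\mu$, the neighborhood is cut along a
ray from $p_j$, $F_n^+$ is the function \eqref{F} of the surrounding face, and
$F_n^-$ is given by \eqref{F} with $-R_n$ in place of $R_n$, normalized at $p_j$.
\end{itemize}
\end{theorem}

Now let $\zeta\notin\{1,-1,\infty\}$ be a simple zero of $\Delta$. We will see
that one or three arcs of $S$ end at $\zeta$. Choose one of them. Let
$\zeta^{(n)}\to\zeta$ be a zero of $\Delta_n$, and let
$$
f_n(z)=\Big(\frac32\int_{\zeta^{(n)}}^z\sqrt{q_n}\Big)^{2/3},\qquad
t=N^{2/3}f_n(z).
$$
The maps $f_n$ are conformal in a fixed neighborhood of $\zeta$. We select the
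branches so that they converge to a map $f$ which sends the chosen arc into the
negative axis. Let $F_n^\pm$ be the functions \eqref{F} in the sectors
$V_\pm=\{\pi/3<\pm\arg f<\pi\}$. With principal branches, put
$$
E_n^\pm(z)=2\sqrt\pi\,t^{1/4}e^{\frac23t^{3/2}}F_n^\pm(z),\qquad
\E(t)=(1+|t|)^{-1/4}e^{-\frac23\Re t^{3/2}},
$$
and let $\omega=e^{2\pi i/3}$.

\begin{theorem}\label{thm:airy}
Under the same assumptions, $E_n^\pm$ extend to zero-free analytic functions in
a fixed neighborhood of $\zeta$, in which the following holds uniformly.
\begin{itemize}
\item[\rm(a)] If one arc of $S$ ends at $\zeta$, then
$$
P_n(z)=E_n^+(z)\big(\Ai(t)+O(n^{-1})\,\E(t)\big).
$$
\item[\rm(b)] If three arcs of $S$ end at $\zeta$, then
$$
P_n(z)=-\sum_\pm E_n^\pm(z)\big(\omega^{\pm1}\Ai(\omega^{\pm1}t)
+O(n^{-1})\,\E(\omega^{\pm1}t)\big).
$$
\end{itemize}
\end{theorem}

\begin{remark}
The integral in \eqref{F} is elementary. If $Y=(z+1)h_n$ is not constant, then
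\eqref{quad} expresses $z$ rationally through $Y$, and we find
$$
\exp\int^zh_n(t)\,dt=\mathrm{const}\cdot
\frac{(Y+a_n+b_n+1)^{a_n+b_n+1}}{(Y-1)\,(Y+b_n)^{b_n}} .
$$
\end{remark}

\begin{remark}\label{rem:gap}
If no $A_j$ equals $0$ or $-1$, Theorems~\ref{thm:out}--\ref{thm:airy} cover the
whole sphere. Otherwise they cover it except for arbitrarily small
neighborhoods of those points of $Z$ which are double or coincide with some
$p_j$. There one expects Bessel, parabolic cylinder or Whittaker functions, of
possibly unbounded order (see \cite{LMM} for one such family). We do not derive
these local formulas. The next theorem has no such exception.
\end{remark}

\subsection{Weak zero asymptotics}

\begin{theorem}\label{thm:weak}
Let $(A,B)\in\C^2$ be arbitrary, and assume \eqref{AB}.
\begin{itemize}
\item[\rm(i)] The measures $\nu_n$ converge in the weak-* sense on $\CC$ if and
only if the limits \eqref{H} exist. In that case $\rho$ is admissible,
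$\nu_n\to\mu_\rho$, and the zeros of $P_n$ have no accumulation points outside
$\supp\mu_\rho\cup Z$. In particular, if $J=\emptyset$, then $\nu_n\to\mu_0$ for
every sequence, and the zeros accumulate exactly on the arc $\Sigma$.
\item[\rm(ii)] Every measure in $\M(A,B)$ is the limit of $\nu_n$ for some
sequence satisfying \eqref{AB}.
\end{itemize}
\end{theorem}

\begin{remark}
For real parameters in case C.3 we have $J=\{1\}$ and
$e^{-\rho_1}=\lim\dist(\alpha_n,\mathbb Z)^{1/n}$, so that
Theorem~\ref{thm:weak} contains \cite[Theorem 5]{MO}. In case C.5 at most one
$\rho_j$ is positive, in agreement with \cite{KM}. In case C.4 the two loops of
$\Sigma$ can shrink independently.
\end{remark}

\begin{remark}
For $A=-1$ we have $2\sqrt q=d\log\big((z-1)(z+1)^B\big)$ and
$\zeta_1=\zeta_2=(B-1)/(B+1)$. Hence $\Sigma=\partial D_1$ is a level curve of
$|(z-1)(z+1)^B|$ through this point, and $\mu_0$ is the harmonic measure of
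$D_1$ at $1$. Up to symmetry, these are the curves of \cite{AB,DD,DG,LMM}. Here
the set $Z$ in (i) cannot be omitted: if $\alpha_n=1-n$ and $\beta_n=nB$ with
$B>0$, then $n-1$ zeros are at $1$ and the last one tends to $\zeta_1$. If no
$A_j$ equals $-1$, then $Z\subset\supp\mu_\rho$.
\end{remark}

\begin{remark}
Faster growth of the parameters adds only point masses (compare
\cite[\S2]{SS}). Suppose that $M_n=\max(|\alpha_n|,|\beta_n|)$ satisfies
$M_n/n\to\infty$ and $(\alpha_n,\beta_n)/M_n\to(a,b)$. The argument of
\S\ref{ss:limit}, applied to \eqref{ric} multiplied by $n/M_n$, gives
$((a+b)z+a-b)\widehat\mu=a+b$ for every limit point $\mu$. So $\nu_n$ tends to
the unit mass at $(b-a)/(a+b)\in\CC$. Thus all limit points of $\nu_n$ are
identified, with no assumption on $\alpha_n,\beta_n$.
\end{remark}

\section{Proof of the auxiliary lemmas}

For a probability measure $\mu$ on $\CC$ we define
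$$
u^\mu(z)=\int_\C\log\frac{|z-t|}{\sqrt{1+|t|^2}}\,d\mu(t),\qquad
U^\mu(z)=u^\mu(z)-\tfrac12\log(1+|z|^2).
$$
The function $u^\mu$ is subharmonic in $\C$ and $2\partial u^\mu=\widehat\mu$.
The function $U^\mu$ is the integral of the logarithm of the chordal distance,
so it is defined on all of $\CC$. Put
$$
\theta=\Big(\frac{A/2}{z-1}+\frac{B/2}{z+1}\Big)dz,\qquad
\eta_\mu=\widehat\mu\,dz+\theta .
$$
Then \eqref{quad} reads $\eta_\mu^2=q$ a.e. If $\mu$ has no mass near $p_j$,
then $\eta_\mu$ has residue $A_j/2$ there; this includes $j=3$.

The M\"obius maps in \eqref{sym} generate all permutations of the points $p_j$.
If we push $\mu$ forward and permute the $A_j$ accordingly, $q$ and $\eta_\mu$
are preserved. Indeed, under $z\mapsto(z+3)/(z-1)$ the function $u^\mu$ changes
by $-\log|z-1|+\mathrm{const}$, and $\theta$ changes by $d\log(z-1)$. So we may
always assume that the point $p_j$ under consideration is $1$.

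The order of $q$ at a point is its multiplicity as a zero of $\Delta$, minus $2$
if the point is one of the $p_j$. We use two standard facts \cite{St}.
\begin{itemize}
\item[(Q1)] At a point of $Z$ of order $m$, exactly $m+2$ arcs of trajectories
end, and they divide its neighborhood into sectors. A non-closed trajectory of
finite length in the metric $|\sqrt q|$ has both ends in $Z$.
\item[(Q2)] (Teichm\"uller's lemma, \cite[Theorem 14.1]{St}.) If a Jordan domain
is bounded by finitely many trajectories and their endpoints, and each of its
corners is a single sector, then the orders of $q$ at its interior points add up
to $-2$.
\end{itemize}
It follows that \emph{every closed trajectory lies in a circle domain}. Indeed,
one of its sides contains at most one point $p_j$. By (Q2), this side contains
exactly one $p_j$ and no point of $Z$. The integral $\pm\pi iA_j$ of $\sqrt q$
along the trajectory is purely imaginary, so $A_j\in\R\setminus\{0\}$.

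\subsection{Limit points of the zero counting measures}\label{ss:limit}

\emph{Under \eqref{AB}, every weak-* limit point $\mu$ of $\nu_n$ belongs to
$\M$.} By the Jacobi differential equation,
$H_n=P_n'/(nP_n)=\widehat\nu_n$ satisfies
\begin{equation}\label{ric}
(z^2-1)\Big(H_n^2+\frac{H_n'}{n}\Big)
+\frac{(\alpha_n+\beta_n+2)z+\alpha_n-\beta_n}{n}\,H_n
=\frac{n+\alpha_n+\beta_n+1}{n}.
\end{equation}
The map $t\mapsto1/(\cdot-t)$ is continuous from $\CC$ to $L^1_{\rm loc}(\C)$,
so $H_n\to\widehat\mu$ in $L^1_{\rm loc}$ along the subsequence. If $z_k$ are
the finite zeros of $P_n$, then
$$
|H_n'/n|^{2/3}\le n^{-4/3}\sum_k|z-z_k|^{-4/3},
$$
and the integral of the right-hand side over a disk is $O(n^{-1/3})$. Along a
further subsequence, $H_n\to\widehat\mu$ and $H_n'/n\to0$ a.e., and \eqref{quad}
follows. In particular, $\M\ne\emptyset$.

\subsection{Structure of the measures in $\M$}\label{ss:structure}

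Let $\mu\in\M$ and $S=\supp\mu$.

\emph{Regular points.} Near $z_0\notin X$ we use the coordinate
$\xi=\int_{z_0}^z\sqrt q$, in a small square. The subharmonic function
$v=u^\mu+\Re\int\theta$ has distributional gradient $(\pm1,0)$ a.e. Hence it is a
convex function of $\Re\xi$ with slopes $\pm1$, that is,
\begin{equation}\label{local}
v=\pm\Re\xi+c\qquad\text{or}\qquad v=|\Re\xi-x_0|+c .
\end{equation}
So, locally, $\mu$ is either zero or the measure $\frac1\pi|\sqrt q|$ on one arc
of a trajectory. Therefore $S\setminus X$ is a union of whole trajectories, each
of length at most $\pi$. We call them the \emph{edges} of $\mu$.

\emph{Circle domains.} Let $A\in\R\setminus\{0\}$. In $D_1$ consider
$$
w=u^\mu+\frac A2\log\Big|\frac{z-1}{s_1}\Big|+\frac12\Re\big(B\log(z+1)\big).
$$
It differs from $u^\mu$ by a harmonic function, and $2\partial w\,dz$ equals $0$
or $-A\,ds_1/s_1$ a.e. Thus $w$ is subharmonic and depends only on $|s_1|$. So it
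is a non-decreasing convex function of $\log|s_1|$ with slopes in $\{0,-A\}$. By
symmetry, for each circle domain,
\begin{equation}\label{disk}
\mu(D_j)=0,\qquad\text{or}\qquad j\in J\ \text{ and }\
\mu|_{D_j}=|A_j|\sigma_{j,r_j}\ \text{ for some }r_j\in(0,\infty].
\end{equation}
Here $A_j\ge-1$ because $\mu$ has unit mass. In the first case we put $r_j=0$.
In both cases
\begin{equation}\label{ring}
\eta_\mu=-\frac{A_j}2\frac{ds_j}{s_j}\ \text{ where }0<|A_j|g_j<r_j,\qquad
\eta_\mu=\frac{A_j}2\frac{ds_j}{s_j}\ \text{ where }|A_j|g_j>r_j .
\end{equation}

\emph{Edges and atoms.} By (Q1) and \eqref{disk}, there are finitely many edges,
and the non-closed ones have their ends in $Z$. So each $p_j$, $j\in K$, has a
punctured neighborhood disjoint from $S$. The residue of $\eta_\mu$ at $p_j$ is
$A_j/2+\mu(\{p_j\})=\pm A_j/2$. An atom at $p_j$ has therefore mass $-A_j$. Then
$A_j$ is real, and the atom is the case $r_j=\infty$ of \eqref{disk}.

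\emph{Points of $Z$.} Let $\zeta\in Z$; by symmetry we may take it finite. Then
$\widehat\mu=O(|z-\zeta|^{-1/2})$, so the gradient of $u^\mu$ is in $L^3$ near
$\zeta$. Hence $u^\mu$ is continuous at $\zeta$, and there is no atom there.
Together with \eqref{local}, this shows that $U^\mu$ is continuous away from the
atoms. If $\zeta_1\ne\zeta_2$, then $q$ has order $\pm1$ at $\zeta$, and
$\sqrt q$ changes sign around $\zeta$. Since $\eta_\mu$ passes from one branch of
$\sqrt q$ to the other exactly on the edges, the number of ends of edges at
$\zeta$ is odd. So it is $1$ or $3$, and some edge joins $\zeta_1$ to $\zeta_2$.

\emph{Faces.} In a face $\Omega$ the differential $\eta_\mu$ is meromorphic, with
residues $A_j/2$ at the points $p_j\in\Omega$ and no other poles. By
\eqref{local}, $v$ increases from an edge into $\Omega$, so that
$\eta_\mu=-i|\sqrt q|$ along the positively oriented boundary. The residue
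theorem gives
\begin{equation}\label{flux}
-\sum_{p_j\in\Omega}A_j=m(\Omega)>0,
\end{equation}
where $m(\Omega)$ is the $\mu$-mass of $\partial\Omega$, atoms included, and the
edges having $\Omega$ on both sides are counted twice.

\subsection{Proof of Lemmas \ref{lem:mu0} and \ref{lem:all}}

\emph{Existence of $\mu_0$.} Comparing Laplacians we see that
\begin{equation}\label{bal}
|A_j|\,(U^{\sigma_{j,0}}-U^{\sigma_{j,r}})=\min(|A_j|g_j,r)+\mathrm{const}.
\end{equation}
Take any $\mu\in\M$, and replace each part $|A_j|\sigma_{j,r_j}$ in \eqref{disk}
by $|A_j|\sigma_{j,0}$. By \eqref{ring} and \eqref{bal}, this changes the sign of
$\eta_\mu$ in the rings $\{0<|A_j|g_j<r_j\}$ and leaves it unchanged a.e.\
elsewhere. We obtain a measure in $\M$ with no mass in the circle domains.

\emph{Uniqueness.} Let $\mu,\mu'$ be two such measures. They have no atoms, and
all their edges have ends in $Z$. By \S\ref{ss:structure}, their supports are
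connected and contain $Z$, so the union $G$ of the supports is connected. The
function $U^\mu-U^{\mu'}$ is continuous on $\CC$ and harmonic off $G$. By
\eqref{local} it is constant on every trajectory, hence on $G$. By the maximum
principle it is constant on $\CC$, and $\mu=\mu'$.

\emph{The set $\M$.} We have shown that every $\mu\in\M$ has the form
\eqref{mur}, with $r$ determined by \eqref{disk}. If $r_j,r_k>0$ and $j\ne k$,
then $|A_j|+|A_k|=\mu(D_j\cup D_k)\le1$. Hence $r$ is admissible.

Conversely, let $r\neq0$ be admissible and $I=\{j:r_j>0\}$. Since
$A_1+A_2+A_3=-2$, some pair satisfies $A_j+A_k<-1$, so $|I|\le2$. By symmetry,
$I=\{1\}$ or $I=\{1,2\}$. Consider, respectively, the sequences
\begin{align}
\alpha_n&=-\lfloor n|A|\rfloor+\varepsilon_{1,n},&\beta_n&=nB+i,\label{seq1}\\
\alpha_n&=-\lfloor n|A|\rfloor+\varepsilon_{1,n},&
\beta_n&=-\lfloor n|B|\rfloor+\varepsilon_{2,n},\label{seq2}
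\end{align}
where $0\le\varepsilon_{j,n}\to0$. For large $n$ we have
$|\Im\alpha_{3,n}|\ge1$ in the first case, and $\alpha_{3,n}\le-n-1$ in the
second, because there $A+B\ge-1$. So $P_n\not\equiv0$ by \eqref{values}. Take
$\varepsilon_{j,n}=0$. Then a limit point of $\nu_n$ is a measure in $\M$ with an
atom at each $p_j$, $j\in I$. Applying to it the construction of $\mu_0$, we get
\begin{equation}\label{dom}
\mu_0\ge\sum_{j\in I}|A_j|\,\sigma_{j,0}.
\end{equation}
Thus $\mu_r$ is a probability measure. By \eqref{ring} and \eqref{bal},
$\eta_{\mu_r}=\pm\eta_{\mu_0}$ a.e., so $\mu_r\in\M$. The last assertion of
Lemma~\ref{lem:all} follows from \eqref{flux}.

\emph{The shape of $\Sigma$.} Let $j\in J$. By \eqref{dom} with $I=\{j\}$, we have
$\partial D_j\subset\Sigma$, so that $D_j$ is a face of $\mu_0$. Comparing the
densities in \eqref{dom}, we see that no edge has $D_j$ on both sides. If
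$A_j=-1$, both sides of \eqref{dom} have unit mass, which proves (b).

In case (a), $\Sigma$ is a graph with two vertices, each of degree $1$ or $3$. It
is therefore an arc, an arc with one loop, an arc with two loops, or a union of
three arcs. It has, respectively, $0$, $1$, $2$ or $3$ faces to which (Q2)
applies, and the remaining face, if any, lies on both sides of an edge. A face
$\Omega$ of the first kind contains exactly one $p_j$. By \eqref{flux},
$-A_j=\mu_0(\partial\Omega)\in(0,1]$, so $j\in J$ and $\Omega=D_j$. Conversely,
every $D_j$ with $j\in J$ is of the first kind. The number of these faces is thus
$|J|$, and (a) follows.\qed

\section{Liouville--Green analysis}

\subsection{Normal form of the differential equation}

By \cite[(4.24.1)]{Sz}, the function
$y=(z-1)^{(\alpha_n+1)/2}(z+1)^{(\beta_n+1)/2}P_n$ satisfies
$$
y''=\frac{N^2\Delta_n(z)-(z^2+3)}{4(z^2-1)^2}\,y .
$$
Given a local conformal coordinate $\xi=\xi_n(z)$, we write $P_n=e_nW(\xi_n)$
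with
\begin{equation}\label{en}
e_n(z)=(z-1)^{-(\alpha_n+1)/2}(z+1)^{-(\beta_n+1)/2}\,\xi_n'(z)^{-1/2}.
\end{equation}
Then, $\{\xi_n,z\}$ being the Schwarzian derivative,
\begin{equation}\label{W}
W''=\Big(N^2\frac{q_n}{d\xi^2}+\psi_n\Big)W,\qquad
\psi_n=\frac1{\xi_n'^{\,2}}\Big(\frac12\{\xi_n,z\}-\frac{z^2+3}{4(z^2-1)^2}\Big).
\end{equation}
If $\xi_n=\int\sqrt{q_n}$, the functions $e_ne^{\pm N\xi_n}$ are constant
multiples of the function $F_n$ in \eqref{F} built with the branch
$R_n=\pm2(z^2-1)\xi_n'$. Note also that $F_n$ obeys the same rules \eqref{sym} as
$P_n$. This follows from the transformation of $\theta$ in Section 3 and from the
fact that $z\mapsto(z+3)/(z-1)$ multiplies $\Delta_n$ by $4/(z-1)^2$.

\subsection{Local solutions}

The next lemma is classical \cite[Chs.~6 and 11]{Ol}. We include the proof, since
we need uniformity in $\psi$.

\begin{lemma}\label{lem:LG}
{\rm(a)} Let $G$ be a disk, or a half-strip along which $\Re\xi\to-\infty$. Let
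$\psi$ be analytic on $\overline G$, exponentially decaying in the second case,
with $\int|\psi|\,|d\xi|\le M$ along every segment in $\overline G$. For
$N\ge2M$ the equation $W''=(N^2+\psi)W$ has solutions
$W_\pm=e^{\pm N\xi}(1+\epsilon_\pm)$ with $|\epsilon_\pm|\le2M/N$ in $G$.

{\rm(b)} Let $\psi$ be analytic and $|\psi|\le M$ for $|\xi|\le\delta$. For large
$N$ the equation $W''=(N^2\xi+\psi)W$ has in this disk solutions
\begin{align*}
W_0&=\Ai(t)+O(N^{-1})\,\E(t),\\
W_\pm&=-\omega^{\pm1}\Ai(\omega^{\pm1}t)+O(N^{-1})\,\E(\omega^{\pm1}t),
\end{align*}
where $t=N^{2/3}\xi$ and the constants depend only on $M$ and $\delta$.
\end{lemma}

\begin{proof}
(a) It suffices to solve
$$
\epsilon_\pm(\xi)=\pm\frac1{2N}\int_{\xi_\pm}^\xi
\big(1-e^{\pm2N(w-\xi)}\big)\psi(w)\big(1+\epsilon_\pm(w)\big)\,dw,
$$
where $\xi_\pm$ is a point of $\overline G$ minimizing $\pm\Re\xi$ (for a
half-strip, $\xi_+$ is its infinite end). On the straight path of integration the
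exponential has modulus at most $1$. So the integral operator has norm at most
$M/N\le1/2$ on bounded analytic functions, and the Neumann series converges.

(b) We solve $W(\xi)=\Ai(t)+\int_\delta^\xi k(\xi,w)\psi(w)W(w)\,dw$, where $k$
is the variation of constants kernel of $W''=N^2\xi W$. Let $\Im\xi\ge0$; the
other case is symmetric. With $\tau=N^{2/3}w$,
$$
k(\xi,w)=cN^{-2/3}\big(\Ai(t)\Ai(\omega^{-1}\tau)-\Ai(\omega^{-1}t)\Ai(\tau)\big).
$$
In the closed upper half-plane we have $|\Ai(t)|\le C\E(t)$ and
$|\Ai(\omega^{-1}t)|\le C(1+|t|)^{-1/2}/\E(t)$. If $\arg\xi\le\pi/3$, we integrate
along the circle $|w|=\delta$ and then along a radius. Otherwise we integrate
from $\delta$ to $0$ and then along a radius. In both cases $\Re w^{3/2}$ does not
increase, so that
$$
|k(\xi,w)|\,\E(\tau)\le CN^{-2/3}(1+|\tau|)^{-1/2}\E(t)
\le CN^{-1}|w|^{-1/2}\E(t).
$$
The operator has therefore norm $O(1/N)$ on analytic functions with the norm
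$\sup|W|/\E$. This gives $W_0$, and the rotations $\xi\mapsto\omega^{\pm1}\xi$
give $W_\pm$.
\end{proof}

\subsection{The polynomials away from the branch points}\label{ss:reg}

Suppose that $\nu_n\to\mu$ along a subsequence, and put $S=\supp\mu$. By
\S\ref{ss:limit}, $\mu=\mu_r$ for some admissible $r$. Define $R_n$ and $h_n$ in
the faces of $\mu$ as in \S\ref{ss:strong}.

\begin{lemma}\label{lem:log}
On each compact subset of $\CC\setminus(S\cup Z)$, $P_n$ has no zeros for large
$n$, and
\begin{equation}\label{logder}
\frac{dP_n}{P_n}=\Big(Nh_n-\frac{R_n'}{2R_n}\Big)dz+O\Big(\frac1n\Big).
\end{equation}
If $0<r'<r_j$, the number of zeros of $P_n$ on the side of $\Gamma_{j,r'}$
containing $p_j$ is $-\alpha_{j,n}+O(1/n)$.
\end{lemma}

\begin{proof}
Let $z_0\notin X$ and $\xi_n=\int_{z_0}^z\sqrt{q_n}\to\xi$. By \eqref{W} and
Lemma~\ref{lem:LG}(a), in a fixed neighborhood of $z_0$,
\begin{equation}\label{dec}
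P_n=c_n^+e_ne^{N\xi_n}\big(1+O(n^{-1})\big)
+c_n^-e_ne^{-N\xi_n}\big(1+O(n^{-1})\big).
\end{equation}
Let $x\in[-\infty,\infty]$ be a limit point of $\frac1{2N}\log|c_n^-/c_n^+|$.
Along the corresponding subsequence, the first term dominates exponentially where
$\Re\xi>x$, and the second where $\Re\xi<x$. Taking logarithmic derivatives, we
get $\eta_\mu=d\xi$ in the first region and $\eta_\mu=-d\xi$ in the second. Hence
$x=0$ if and only if $z_0\in S$.

If $z_0\notin S$, choose the sign of $\xi$ so that $\eta_\mu=d\xi$ near $z_0$.
Then all limit points $x$ are negative, and the first term in \eqref{dec}
dominates exponentially near $z_0$. This and Cauchy's estimates prove the first
assertion near $z_0$.

Next let $p_j\notin S\cup Z$, say $j=1$. Then $R_n(1)=2a_n$, so $h_n$ is analytic
near $1$. Integrating \eqref{logder} over a small circle, we find that the number
of zeros inside it is $O(1/n)$, hence $0$ for large $n$. By the maximum
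principle, \eqref{logder} holds inside the circle.

Finally, let $0<r'<r_1$. By \eqref{ring}, the branch $R_n$ on $\Gamma_{1,r'}$
extends to the interior of this curve, without zeros and with $R_n(1)=-2a_n$. So
$Nh_n$ has residue $-\alpha_n$ at $1$, and it remains to integrate \eqref{logder}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:weak}}

We prove the following claim: \emph{if $\nu_n\to\mu_r$ along a subsequence, then
$\rho_{j,n}\to r_j$ along it, for all $j\in J$.}

Put $r_j=0$ for $j\in K\setminus J$. Then $\min_{j\in K}r_j=0$. Indeed, if $K=J$,
two indices of $J$ satisfy $A_j+A_k<-1$, and $r$ is admissible.

Let $j\in K$. If $p_j\notin\supp\mu_r$, Lemma~\ref{lem:log} provides a zero-free
neighborhood of $p_j$, so $U^{\nu_n}(p_j)\to U^{\mu_r}(p_j)$. Otherwise $p_j$ is
an atom, and both sides are $-\infty$ in the limit, by upper semicontinuity of the
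kernel. Together with \eqref{bal} this gives
\begin{equation}\label{first}
\lim U^{\nu_n}(p_j)=U^{\mu_0}(p_j)-r_j+c,\qquad j\in K,
\end{equation}
where $U^{\mu_0}(p_j)$ and $c$ are finite, and $c$ does not depend on $j$.

We now compute the left-hand side from \eqref{values}. In the product
$n!\binom{n+\alpha_{j,n}}n=\prod_{k=1}^n(\alpha_{j,n}+k)$, the smallest factor has
modulus between $d_{j,n}$ and $Cn\,d_{j,n}$, and the $m$-th smallest has modulus
at least $(m-1)/2$. So the remaining factors give convergent Riemann sums, and
$$
\frac1n\log\Big|\binom{n+\alpha_{j,n}}n\Big|
=\frac1n\log d_{j,n}+1+\int_0^1\log|A_j+x|\,dx+o(1).
$$
Since $\frac1n\log|P_n|-u^{\nu_n}$ is constant, we conclude that
\begin{equation}\label{second}
U^{\nu_n}(p_j)=L_j-\rho_{j,n}+\lambda_n+o(1),\qquad j\in K,
\end{equation}
where $L_j\in\R$ depends only on $j$ and $A_j$, and $\lambda_n\in\R$ does not
depend on $j$. Put $\Lambda_j=L_j-U^{\mu_0}(p_j)$. As
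$\min_{j\in K}\rho_{j,n}=0$, formulas \eqref{first} and \eqref{second} show that
$\lambda_n$ has a finite limit and that
\begin{equation}\label{third}
\lim\rho_{j,n}=r_j+\Lambda_j-\min_{k\in K}(r_k+\Lambda_k),\qquad j\in K.
\end{equation}

The numbers $\Lambda_j$ depend on $(A,B)$ but not on the sequence. To find them,
take $\alpha_n=nA+i$, $\beta_n=nB+i$. For large $n$ we have
$|\Im\alpha_{j,n}|\ge1$ for all $j$, and so $\rho_{j,n}=0$. Let $\mu_r$ be a limit
point of $\nu_n$ for this sequence. If some $r_j$ were positive, then by
Lemma~\ref{lem:log} the number $\alpha_{j,n}$ would be within $O(1/n)$ of an
integer, which is false. Hence $r=0$, and \eqref{third} shows that all
$\Lambda_j$, $j\in K$, are equal. For an arbitrary sequence, \eqref{third} now
becomes $\lim\rho_{j,n}=r_j$, as claimed.

Every subsequence of $\nu_n$ has a limit point, and it is of the form $\mu_r$.
Since $r\mapsto\mu_r$ is injective, the claim shows that $\nu_n$ converges exactly
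when the limits \eqref{H} exist, and that the limit is then $\mu_\rho$. The
statement on accumulation points follows from Lemma~\ref{lem:log}. This proves
(i).

For (ii), let $r$ be admissible. If $r=0$, take the sequence just used. Otherwise
take \eqref{seq1} or \eqref{seq2} with $\varepsilon_{j,n}=e^{-nr_j}$. For large
$n$ we have $d_{j,n}=e^{-nr_j}$ if $r_j>0$, and $d_{j,n}=1$ for the other indices,
at least one of which is in $K$. So $\rho=r$, and (i) applies.\qed

\subsection{Proof of Theorems \ref{thm:out} and \ref{thm:on}}

By Theorem~\ref{thm:weak}, $\nu_n\to\mu$, so \S\ref{ss:reg} applies.
Formula \eqref{logder} says that $d\log(P_n/F_n)=O(1/n)$. By \eqref{values},
$P_n/F_n=1$ at the chosen point $p_j$. Integration from $p_j$ gives
Theorem~\ref{thm:out}.

In case (a) of Theorem~\ref{thm:on} we use \eqref{dec}, where now $x=0$. At a
fixed point on the side $\pm\Re\xi>0$, the term with $c_n^\pm$ dominates
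exponentially. Comparing with Theorem~\ref{thm:out} at this point, we obtain
$c_n^\pm e_ne^{\pm N\xi_n}=F_n^\pm(1+O(1/n))$. The ratio of
$c_n^\pm e_ne^{\pm N\xi_n}$ to $F_n^\pm$ does not depend on $z$, so \eqref{two}
follows.

In case (b) let $j=1$. In the surrounding face $R_n(1)=-2a_n$. Hence
$$
\xi_n=\int\frac{R_n\,dz}{2(z^2-1)}=-\frac{a_n}2\log\phi_n,
$$
where $\phi_n$ are conformal in a fixed neighborhood of $1$, $\phi_n(1)=0$ and
$\phi_n\to s_1$. Since $a_n\to A<0$, the set
$\{0<|\phi_n|<\delta,\ |\arg\phi_n|<2\pi\}$ is mapped by $\xi_n$ onto a
half-strip along which $\Re\xi\to-\infty$. The double poles at $z=1$ in the
bracket defining $\psi_n$ in \eqref{W} cancel, so $\psi_n=O(|\phi_n|)$ uniformly
in $n$. Lemma~\ref{lem:LG}(a) applies with $M$ independent of $n$, and
\eqref{dec} holds in this set.

As $z\to1$, the function $e_ne^{N\xi_n}$ behaves like a multiple of
$(z-1)^{-\alpha_n}$ and tends to $0$, while $e_ne^{-N\xi_n}$ has a finite non-zero
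limit. So the second term of \eqref{dec} tends to $P_n(1)$, and it equals
$F_n^-(1+O(1/n))$. At a fixed point $z_1\neq1$ we have
$|F_n^-(z_1)|\le e^{Cn}|P_n(1)|$, whereas
$\frac1n\log|P_n(1)/P_n(z_1)|\to-\infty$ by \eqref{first}. The second term is
thus negligible at $z_1$, and Theorem~\ref{thm:out} identifies the first one as
$F_n^+(1+O(1/n))$.\qed

\subsection{Proof of Theorem \ref{thm:airy}}

We take $\xi_n=f_n$ in \eqref{en}. Then \eqref{W} becomes
$W''=(N^2\xi+\psi_n)W$, with $\psi_n$ uniformly bounded in a fixed disk. Let
$W_0$ and $W_\pm$ be the solutions from Lemma~\ref{lem:LG}(b).

Normalize $v=u^\mu+\Re\int\theta$ by $v(\zeta)=0$. By \eqref{local} and the
continuity of $v$, in $V_\pm$ we have $v=-\frac23\Re f^{3/2}>0$. Hence $F_n^\pm$
is a constant multiple of $e_nt^{-1/4}e^{-\frac23t^{3/2}}$. This means that
$E_n^\pm=k_n^\pm e_n$ with constants $k_n^\pm\ne0$, which proves the first
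assertion. At every fixed $z\notin S$ near $\zeta$ we have
$u^{\nu_n}(z)\to u^\mu(z)$ by Lemma~\ref{lem:log}. Therefore
\begin{equation}\label{size}
|P_n(z)/e_n(z)|=\kappa_n\,e^{Nv(z)+o(n)},\qquad|k_n^\pm|=\kappa_n\,e^{o(n)},
\end{equation}
with $\kappa_n>0$ independent of $z$.

Fix points $z_\pm\in V_\pm$. By the asymptotics of the Airy function, at $z_\pm$
both $W_0$ and $W_\pm$ equal
$\frac1{2\sqrt\pi}t^{-1/4}e^{-\frac23t^{3/2}}(1+O(1/n))$, while $W_\mp$ is
exponentially smaller.

In case (b) we write $P_n/e_n=c_n^+W_++c_n^-W_-$. Theorem~\ref{thm:out} at $z_\pm$
gives, for some $c>0$,
$$
c_n^\pm\big(1+O(n^{-1})\big)+c_n^\mp O(e^{-cn})=k_n^\pm\big(1+O(n^{-1})\big).
$$
By \eqref{size}, $c_n^\pm=k_n^\pm(1+O(1/n))$. Since $|\Ai|\le C\E$, the assertion
follows.

In case (a), $v=-\frac23\Re f^{3/2}$ also in the sector $|\arg f|<\pi/3$, because
no edge separates this sector from $V_\pm$. Fix $z_0$ in it, and let
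$x_0=-v(z_0)>0$. Write $P_n/e_n=c_nW_0+c_n'W_-$. At $z_0$ we have
$|W_0|=e^{-Nx_0+o(n)}$ and $|W_-|=e^{Nx_0+o(n)}$. So \eqref{size} at $z_0$ and
Theorem~\ref{thm:out} at $z_+$ give
\begin{gather*}
|c_n'|\le\big(|c_n|+|k_n^+|\big)e^{-2Nx_0+o(n)},\\
c_n\big(1+O(n^{-1})\big)+c_n'\,O(e^{-cn})=k_n^+\big(1+O(n^{-1})\big).
\end{gather*}
Hence $c_n=k_n^+(1+O(1/n))$. In the neighborhood of $\zeta$ where
$\frac23|f|^{3/2}\le x_0/2$, the term $c_n'W_-$ is exponentially small compared
with $|k_n^+|\,\E(t)$. This completes the proof.\qed

\end{document}
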